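\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\newtheorem{ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{MThm}[Def]{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\D}{\mathbf{D}}
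\newcommand{\R}{\mathbf{R}}
\newcommand{\inj}{\mathbf{i}}
\newcommand{\tP}{\widetilde{P}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\asupp}{asupp}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\holim}{holim}

\title[Bass numbers of unbounded complexes]{Bass numbers of unbounded complexes in Grothendieck categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the Bass numbers of an unbounded complex in an arbitrary Grothendieck category by extension groups of atoms, and characterize the atoms for which these groups can always be recovered from the bounded below truncations of the complex. We prove that the atom of a prime ideal $P$ of a left and right noetherian ring $\Lambda$ has this property if and only if $\Lambda/P$ is artinian or the atom has finite projective dimension. This determines exactly when the local form of Bass's formula extends from modules to all complexes. We show by examples that the dichotomy fails for general atoms and for one-sided noetherian rings. As an application, we classify the E-stable localizing subcategories of the derived category of a commutative noetherian ring.
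\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the exact range in which the formulas for Bass numbers are valid for unbounded complexes.

Let $R$ be a commutative noetherian ring and $M$ an $R$-module. The Bass number $\mu_i(\mfp,M)$ counts the copies of $E(R/\mfp)$ in the $i$-th term of the minimal injective resolution of $M$. Bass \cite[Lemma 2.7]{Bass} computed it in two ways:
\begin{equation}\label{eq:Bass}
\mu_i(\mfp,M)=\dim_{k(\mfp)}\Ext^i_R(R/\mfp,M)_\mfp=\dim_{k(\mfp)}\Ext^i_{R_\mfp}(k(\mfp),M_\mfp).
\end{equation}
We call the first expression the \emph{global formula} and the second the \emph{local formula}. Kanda replaced prime ideals by atoms and generalized the global formula as follows.

\begin{Thm}[{Kanda \cite[Main Theorem 1.2]{Kanda}}]\label{Thm:Kanda}
If $\mcA$ is a locally noetherian Grothendieck category, then $\mu_i(\alpha,M)=\dim_{k(\alpha)}\Ext^i_\mcA(\alpha,M)$ for all atoms $\alpha$, all objects $M$, and all $i\geq0$.
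\end{Thm}

He also obtained the local formula for modules over noetherian algebras, and studied projective dimensions of atoms in \cite{Kanda2}. For objects of an arbitrary Grothendieck category, Krause \cite{KrauseBoolean} developed a theory of support from the spectral category of Gabriel and Oberst \cite{GO}, on which Theorem \ref{Thm:Kanda} is also based.

For unbounded complexes the two expressions in \eqref{eq:Bass} may differ. Chen and Iyengar \cite{CI}, following an observation of Neeman \cite[Example 6.5]{Neeman96}, constructed complexes $X$ with $X_\mfp$ acyclic and $\mu_i(\mfp,X)\neq0$. Their construction needs an element $x\in R$ whose annihilator is $(x)$. They also noted that nothing of this kind happens over regular rings. Recently Shaul \cite{Shaul} showed that K-injectivity can be tested by \emph{co}localization. To our knowledge, it has not been determined at which prime ideals the local formula holds for all complexes, even for commutative rings.

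The question has a form which makes sense without any localization. We call an atom $\alpha$ \emph{convergent} if, for every complex $X$, the complex $\RHom_\mcA(\alpha,X)$ is the homotopy limit of the values of $\RHom_\mcA(\alpha,-)$ on the bounded below truncations of $X$ (Definition \ref{Def:conv}). When the local formula at $\alpha$ is available for modules, it holds for all complexes precisely when $\alpha$ is convergent. Our main result is the following.

\begin{MThm}[Theorems \ref{Thm:global}, \ref{Thm:criterion}, and \ref{Thm:dichotomy}]\label{MThm}
Let $\alpha$ be an atom in an arbitrary Grothendieck category $\mcA$.
\begin{enumerate}
\item For every complex $X$ and every integer $i$, we have
\[ \mu_i(\alpha,X)=\dim_{k(\alpha)}\Ext^i_\mcA(\alpha,X). \]
\item The atom $\alpha$ is convergent if and only if the canonical map
\[ \Ext^0_\mcA\Bigl(\alpha,\bigoplus_{j\geq0}M_j[j]\Bigr)\to\prod_{j\geq0}\Ext^j_\mcA(\alpha,M_j) \]
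is bijective for every sequence of objects $M_0,M_1,\dots$.
\item Suppose that $\mcA=\Mod\Lambda$ for a left and right noetherian ring $\Lambda$, and that $\alpha$ is the atom $\tP$ of a prime ideal $P$. Then $\alpha$ is convergent if and only if $\Lambda/P$ is artinian or $\alpha$ has finite projective dimension.
\end{enumerate}
\end{MThm}

Part (1) contains Theorem \ref{Thm:Kanda} and follows easily from the ideas of \cite{GO,Kanda,KrauseBoolean}. The substance lies in (2) and (3). Note that (3) assumes nothing about the center of $\Lambda$ or the localizability of $P$. It yields the following answer to the question above.

\begin{Thm}[Theorem \ref{Thm:local}]\label{Thm:introlocal}
Let $\Lambda$ be a left and right noetherian ring, $P$ a prime ideal, and $\mcC$ a right Ore set disjoint from $P$ such that $(\Lambda/P)_\mcC$ is a direct sum of copies of a simple $\Lambda_\mcC$-module $S$. Then the equation
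\[ \mu_i(\tP,X)=\dim_{\End(S)}\Ext^i_{\Lambda_\mcC}(S,X_\mcC)\qquad(i\in\mbZ) \]
holds for all complexes $X$ if and only if it holds for all modules and either $\Lambda/P$ is artinian or $\pd_{\Lambda_\mcC}S<\infty$.
\end{Thm}

In particular, the local formula in \eqref{eq:Bass} holds for all complexes if and only if $\mfp$ is maximal or $R_\mfp$ is regular. For noetherian algebras, the local formula is stated on the unbounded derived category in \cite[Theorem 7.10 (1)]{Kanda}. The examples of \cite{CI} show that this statement needs a restriction, and Corollary \ref{Cor:algebra} gives the exact one. The formula for modules in \cite{Kanda} is not affected. We also determine when a localization preserves K-injectivity (Corollary \ref{Cor:Kinj}).

One would like to extend (3) to all atoms, with ``$\Lambda/P$ is artinian'' replaced by ``$\alpha$ is represented by a simple object''. In section \ref{sec:examples}, we show that this is false even for a left and right noetherian domain, and that (3) itself is false for right noetherian rings. Under a countability assumption, we find the condition which replaces the dichotomy for general atoms (Theorem \ref{Thm:products}).

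In section \ref{sec:application}, we determine which prime ideals outside the support of a complex can occur in its minimal K-injective resolution. This gives a counterpart for complexes of the classifications of E-stable subcategories by Takahashi \cite{Takahashi} and Kanda \cite[Theorem 6.4]{Kanda}.

\begin{Cor}[Corollary \ref{Cor:Estable}]
Let $R$ be a commutative noetherian ring. The E-stable localizing subcategories of $\D(\Mod R)$ correspond bijectively to the subsets $\Phi$ of $\Spec R$ with the following property: if $\mfp\subset\mfq\in\Phi$ and $R_\mfp$ is not regular, then $\mfp\in\Phi$.
\end{Cor}

Our references are \cite{Gabriel} for quotient categories and \cite{GW} for noncommutative noetherian rings. Results of \cite{Kanda} are numbered as in the arXiv version.

\section{Atoms and Bass numbers}

In sections 2 to 4, $\mcA$ is a Grothendieck category on which no finiteness condition is imposed. For an object $U$ and a complex $X$, we write $\Ext^i_\mcA(U,X)=\Hom_{\D(\mcA)}(U,X[i])$. The essential subobjects of an object $M$ form a directed set $\mcF_M$ under reverse inclusion.

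\begin{Thm}[{Gabriel and Oberst \cite{GO}; see \cite[section 3]{Kanda}}]\label{Thm:GO}
There are a Grothendieck category $\mcS$, in which all short exact sequences split, and an additive functor $\Pi\colon\mcA\to\mcS$ such that
\[ \Hom_\mcS(\Pi M,\Pi N)=\varinjlim_{U\in\mcF_M}\Hom_\mcA(U,N). \]
The functor $\Pi$ is left exact, preserves direct sums, and inverts essential monomorphisms. The object $\Pi M$ is simple if and only if $M$ is uniform, and $\Pi M\cong\Pi N$ if and only if $E(M)\cong E(N)$.
\end{Thm}

\begin{Def}
An \emph{atom} $\alpha$ is an equivalence class of nonzero uniform objects, two of them being equivalent if they have isomorphic injective hulls. We write $E(\alpha)$ for the common hull and $k(\alpha)$ for the skew field $\End_\mcS(\Pi E(\alpha))$. Put
\[ \Hom_\mcA(\alpha,-)=\Hom_\mcS(\Pi E(\alpha),\Pi(-))\colon\mcA\to\Mod k(\alpha). \]
Its right derived functor on $\D(\mcA)$ is $\RHom_\mcA(\alpha,-)$, with cohomology $\Ext^i_\mcA(\alpha,-)$. The \emph{projective dimension} $\pd\alpha$ is the supremum of the integers $i$ such that $\Ext^i_\mcA(\alpha,M)\neq0$ for some object $M$.
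\end{Def}

If $\mcA$ is locally noetherian, every uniform object contains a monoform one, so these are the notions of \cite{Kanda,Kanda2}. In general our definition includes all atoms in the monoform sense. Since direct limits of abelian groups are exact, for every $H\in\alpha$ we have
\begin{equation}\label{eq:colim}
\Ext^i_\mcA(\alpha,X)=\varinjlim_{U\in\mcF_H}\Ext^i_\mcA(U,X).
\end{equation}
This group vanishes if the cohomology of $X$ lies in degrees greater than $i$. If $\Ext^j_\mcA(\alpha,-)$ vanishes on objects, then $\pd\alpha<j$ by dimension shifting.

Every complex $X$ has a functorial K-injective resolution $X\to\inj X$ with injective terms \cite[Tag 079P]{Stacks}. A complex of injective objects is \emph{minimal} if the kernel of each differential is essential. By \cite[Appendix B]{KrauseStable}, every complex of injective objects is the direct sum of a contractible complex and a minimal one, and the latter is determined up to isomorphism by the homotopy type. Hence $X$ has a minimal K-injective resolution, whose terms we denote by $E^i(X)$.

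\begin{Def}
The \emph{Bass number} $\mu_i(\alpha,X)$ is the cardinality of a maximal independent family of subobjects of $E^i(X)$ isomorphic to $E(\alpha)$.
\end{Def}

The next theorem shows that the choice of the family is irrelevant. In the locally noetherian case, $\mu_i(\alpha,X)$ is the multiplicity of $E(\alpha)$ in an indecomposable decomposition of $E^i(X)$.

\begin{Thm}\label{Thm:global}
For every complex $X$ and every integer $i$, we have $\R^i\Pi(X)\cong\Pi E^i(X)$. Thus $\R^i\Pi(X)$ determines $E^i(X)$ up to isomorphism. For every atom $\alpha$,
\[ \mu_i(\alpha,X)=\dim_{k(\alpha)}\Ext^i_\mcA(\alpha,X). \]
\end{Thm}

\begin{proof}
The functor $\Pi$ sends every morphism with essential kernel to zero, so it annihilates the differentials of a minimal complex. This proves the first assertion, and shows that $\Ext^i_\mcA(\alpha,X)=\Hom_\mcA(\alpha,E^i(X))$.

Take a maximal independent family of $\kappa$ copies of $E(\alpha)$ in $E^i(X)$. Then $E^i(X)=E(E(\alpha)^{\oplus\kappa})\oplus I$, where $I$ is injective and contains no copy of $E(\alpha)$. A nonzero element of $\Hom_\mcA(\alpha,I)$ would be represented by a monomorphism from a nonzero subobject of $E(\alpha)$, and this would extend to a monomorphism $E(\alpha)\to I$. Hence $\Hom_\mcA(\alpha,I)=0$. Since $\Pi E(\alpha)$ is simple, Theorem \ref{Thm:GO} gives $\Hom_\mcA(\alpha,E^i(X))\cong k(\alpha)^{\oplus\kappa}$.
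\end{proof}

\section{Convergent atoms}

Fix an atom $\alpha$ in $\mcA$. For a complex $X$ and $n\in\mbZ$, let $\tau_nX$ be the subcomplex
\[ \cdots\to X^{-n-2}\to X^{-n-1}\to\Ker d^{-n}\to0, \]
and put $X_n=X/\tau_nX$. Each $X_n$ is bounded below.

For a tower $C_0\leftarrow C_1\leftarrow\cdots$ of complexes of abelian groups, let $\holim_nC_n$ be the mapping fiber of $1-\mathrm{shift}$ on $\prod_nC_n$. We call a tower of abelian groups \emph{null} if $1-\mathrm{shift}$ is bijective on its product, that is, if its $\varprojlim$ and $\varprojlim^1$ vanish. Then $\holim_nC_n$ is acyclic if and only if all the towers $(H^i(C_n))_n$ are null. Nullity is not affected by changing finitely many terms.

\begin{Def}\label{Def:conv}
The atom $\alpha$ is \emph{convergent on} $X$ if the canonical map
\[ \Hom_\mcA(\alpha,\inj X)\to\holim_n\Hom_\mcA(\alpha,\inj X_n) \]
is a quasi-isomorphism. It is \emph{convergent} if it is convergent on every complex.
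\end{Def}

For a convergent atom, Theorem \ref{Thm:global} and the Milnor sequence give
\[ \mu_i(\alpha,X)=\dim_{k(\alpha)}\varprojlim_n\Ext^i_\mcA(\alpha,X_n)+\dim_{k(\alpha)}\varprojlim_n{}^{1}\Ext^{i-1}_\mcA(\alpha,X_n). \]

\begin{Lem}\label{Lem:null}
The atom $\alpha$ is convergent on $X$ if and only if the tower $(\Ext^i_\mcA(\alpha,\tau_nX))_n$ is null for every $i$.
\end{Lem}

\begin{proof}
Let $J_n$ be the mapping fiber of $\inj X\to\inj X_n$. It is K-injective, and there are quasi-isomorphisms $\tau_nX\to J_n$ compatible with $n$. The homotopy limit commutes with mapping fibers, and that of a constant tower is quasi-isomorphic to its value. Hence the map in Definition \ref{Def:conv} is a quasi-isomorphism if and only if $\holim_n\Hom_\mcA(\alpha,J_n)$ is acyclic.
\end{proof}

Complexes with zero differential are the source of the examples in \cite{Neeman96,CI}. We show that they detect every failure of convergence.

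\begin{Thm}\label{Thm:criterion}
The atom $\alpha$ is convergent if and only if, for every sequence of objects $(M_j)_{j\geq0}$, the projections induce a bijection
\begin{equation}\label{eq:criterion}
\Ext^0_\mcA\Bigl(\alpha,\bigoplus_{j\geq0}M_j[j]\Bigr)\to\prod_{j\geq0}\Ext^j_\mcA(\alpha,M_j).
\end{equation}
\end{Thm}

\begin{proof}
First let $X=\bigoplus_{j\in\mbZ}M_j[j]$, and put $W_n=\Ext^0_\mcA(\alpha,\tau_nX)$. Since $\tau_nX=\bigoplus_{j\geq n}M_j[j]$, the groups $W_n$ with $n\geq0$ form a descending chain of direct summands of $W_0$, and $W_0/W_n=\prod_{0\leq j<n}\Ext^j_\mcA(\alpha,M_j)$. Hence there is an exact sequence
\[ 0\to\varprojlim W_n\to W_0\to\prod_{j\geq0}\Ext^j_\mcA(\alpha,M_j)\to\varprojlim{}^{1}W_n\to0, \]
whose middle map is \eqref{eq:criterion}. By Lemma \ref{Lem:null}, the condition is necessary. Applying the same sequence to all shifts of $X$, we see that the condition implies convergence on every complex with zero differential.

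Now assume the condition and let $X$ be arbitrary. Let $Z\subset X$ be the subcomplex of cycles and $B=X/Z$. Both $Z$ and $B$ have zero differential, and there are exact sequences
\[ 0\to\tau_nZ\to\tau_nX\to\tau_{n+1}B\to0 \]
compatible with $n$. Apply $\Ext^*_\mcA(\alpha,-)$ and take the product over $n$. We obtain a long exact sequence on which $1-\mathrm{shift}$ acts. It acts bijectively on the terms coming from $Z$ and $B$, and hence on the remaining terms by the five lemma.
\end{proof}

\begin{Prop}\label{Prop:finitepd}
If $\pd\alpha<\infty$, then $\alpha$ is convergent.
\end{Prop}

\begin{proof}
The complex $I=\inj\tau_nX$ is exact in degrees greater than $-n$. Hence $I^{-n}\to I^{-n+1}\to\cdots$ is an injective resolution of an object $N$, and $\Ext^i_\mcA(\alpha,\tau_nX)=\Ext^{i+n}_\mcA(\alpha,N)$ for $i+n>0$. For fixed $i$, this is zero for all large $n$.
\end{proof}

Suppose that direct products are exact in $\mcA$. Then a product of K-injective resolutions is a K-injective resolution of the product. As $\bigoplus_jM_j[j]=\prod_jM_j[j]$, we have
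\begin{equation}\label{eq:prod}
\Ext^i_\mcA\Bigl(U,\bigoplus_jM_j[j]\Bigr)=\prod_j\Ext^{i+j}_\mcA(U,M_j)
\end{equation}
for every object $U$. Thus, for $H\in\alpha$, the map \eqref{eq:criterion} becomes
\begin{equation}\label{eq:exchange}
\varinjlim_{U\in\mcF_H}\prod_{j\geq0}\Ext^j_\mcA(U,M_j)\to\prod_{j\geq0}\varinjlim_{U\in\mcF_H}\Ext^j_\mcA(U,M_j).
\end{equation}

\begin{Thm}\label{Thm:products}
Assume that direct products are exact in $\mcA$.
\begin{enumerate}
\item If $\Ext^n_\mcA(\alpha,-)\colon\mcA\to\Mod k(\alpha)$ preserves direct products for some $n\geq1$, then $\alpha$ is convergent. In particular, every atom represented by a simple object is convergent.
\item The converse of the first assertion holds if $\mcF_H$ has a countable cofinal subset for some $H\in\alpha$. This is the case for every atom in $\Mod\Lambda$ if $\Lambda$ is a countable ring.
\end{enumerate}
\end{Thm}

\begin{proof}
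(1) In \eqref{eq:exchange} we may discard the factors with $j<n$. For $j\geq n$, let $N_j$ be the $(j-n)$-th cosyzygy of $M_j$. Then $\Ext^j_\mcA(U,M_j)\cong\Ext^n_\mcA(U,N_j)$ functorially in $U$, and $\Ext^n_\mcA(U,-)$ preserves products. So the map is identified with $\Ext^n_\mcA(\alpha,\prod_jN_j)\to\prod_j\Ext^n_\mcA(\alpha,N_j)$, which is bijective. If $S\in\alpha$ is simple, then $\Ext^n_\mcA(\alpha,-)=\Ext^n_\mcA(S,-)$ by \eqref{eq:colim}.

(2) Let $\alpha$ be convergent. Choose a cofinal chain $U_1\supset U_2\supset\cdots$ in $\mcF_H$, and consider the functors $F^j_k=\Ext^j_\mcA(U_k,-)$ and $F^j=\varinjlim_kF^j_k$ on $\mcA$.

There is $k$ such that $F^j_k\to F^j$ is surjective for all large $j$. Otherwise we can choose $j_1<j_2<\cdots$ and elements $e_{j_k}\in F^{j_k}(M_{j_k})$ which do not come from $F^{j_k}_k(M_{j_k})$. Setting the other $M_j$ equal to zero, we obtain an element $(e_j)_j$ outside the image of \eqref{eq:exchange}.

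Fix such a $k$. There is $l\geq k$ such that $F^j_k\to F^j$ and $F^j_k\to F^j_l$ have the same kernel for all large $j$. Otherwise we can choose $j_k<j_{k+1}<\cdots$ and, for each $l\geq k$, an element of $F^{j_l}_k(M_{j_l})$ which vanishes in $F^{j_l}(M_{j_l})$ but not in $F^{j_l}_l(M_{j_l})$. These elements define a nonzero element of the kernel of \eqref{eq:exchange}.

Hence for large $n$, the functor $F^n$ is isomorphic to the image of $F^n_k\to F^n_l$, which preserves products. For a countable ring, take $H$ cyclic and use its nonzero cyclic submodules.
\end{proof}

\section{Bass numbers in quotient categories}

Let $\mcX$ be a localizing subcategory of $\mcA$. Let $T\colon\mcA\to\mcB=\mcA/\mcX$ be the quotient functor and $G$ its right adjoint. Fix an atom $\alpha$ such that $E(\alpha)$ has no nonzero subobject in $\mcX$.

Then $TE(\alpha)$ is injective, $E(\alpha)\cong GTE(\alpha)$, and the nonzero subobjects of $TE(\alpha)$ are the objects $TU$ with $U\in\mcF_{E(\alpha)}$ \cite[Chapter III]{Gabriel}. Hence $TE(\alpha)$ represents an atom $T\alpha$, and adjunction gives $\Hom_\mcA(\alpha,G-)\cong\Hom_\mcB(T\alpha,-)$. Evaluating at $TE(\alpha)$, we see that $T$ identifies $k(\alpha)$ with $k(T\alpha)$. Since $G$ preserves K-injective complexes, the unit $X\to\R G(TX)$ induces natural linear maps
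\[ \eta^i_X\colon\Ext^i_\mcA(\alpha,X)\to\Ext^i_\mcA(\alpha,\R G(TX))\cong\Ext^i_\mcB(T\alpha,TX). \]

\begin{Prop}\label{Prop:quotient}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\mu_i(\alpha,X)=\mu_i(T\alpha,TX)$ for all complexes $X$ and all $i$.
\item[(b)] $\Ext^*_\mcA(\alpha,Y)=0$ for every complex $Y$ with cohomology in $\mcX$.
\item[(c)] $\eta^i_X$ is bijective for all complexes $X$ and all $i$.
\end{enumerate}
They hold if $\alpha$ is convergent and $\Ext^*_\mcA(\alpha,M)=0$ for all $M\in\mcX$. Conversely, if they hold and $T\alpha$ is convergent, then $\alpha$ is convergent.
\end{Prop}

\begin{proof}
Theorem \ref{Thm:global} gives (c)$\Rightarrow$(a)$\Rightarrow$(b). The unit $X\to\R G(TX)$ is inverted by $T$ because $TG\cong\mathrm{id}$. So its cone has cohomology in $\mcX$, and (b) implies (c).

Assume that $\Ext^*_\mcA(\alpha,-)$ vanishes on $\mcX$. By induction on the amplitude, it vanishes on bounded complexes with cohomology in $\mcX$. It also vanishes on bounded below ones, since $\Ext^i_\mcA(\alpha,Y)=\Ext^i_\mcA(\alpha,\tau_{-i}Y)$. For $Y$ as in (b), the homotopy limit in Definition \ref{Def:conv} is therefore acyclic, and (b) follows if $\alpha$ is convergent.

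Finally, (c) identifies the towers $(\Ext^i_\mcA(\alpha,\tau_nX))_n$ and $(\Ext^i_\mcB(T\alpha,\tau_nTX))_n$. The last assertion follows from Lemma \ref{Lem:null}.
\end{proof}

\begin{rem}\label{rem:stable}
We call $\mcX$ \emph{stable} if it is closed under injective hulls. In that case $E^i(M)\in\mcX$ for all $M\in\mcX$, so $\Ext^*_\mcA(\alpha,M)=0$ by Theorem \ref{Thm:global}. The argument above, applied to the bounded below cone of $M\to\R G(TM)$, then shows that $\mu_i(\alpha,M)=\mu_i(T\alpha,TM)$ for every object $M$.
\end{rem}

\section{Bass numbers for noetherian rings}

In this section, $\Lambda$ is a left and right noetherian ring, $P$ is a prime ideal, and $A=\Lambda/P$. Modules are right modules unless otherwise stated.

We use the following parts of Goldie's theory \cite[Chapters 6 and 7]{GW}. The ring $A$ has a simple artinian two-sided ring of fractions $Q$. A right ideal of $A$ is essential if and only if it contains a regular element. All uniform right ideals of $A$ represent the same atom $\tP$ in $\Mod\Lambda$, and $E_\Lambda(A)\cong E(\tP)^{\oplus r}$, where $r$ is the length of $Q$.

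The left multiplications $\lambda_a\colon A\to A$ make $\Ext^i_\Lambda(A,X)$ a right $A$-module, and $\Tor^\Lambda_j(A,L)$ a left $A$-module for every left $\Lambda$-module $L$. An element of an $A$-module is \emph{torsion} if a regular element annihilates it. By Theorem \ref{Thm:GO}, there is a natural isomorphism
\[ \Ext^i_\Lambda(\tP,X)^{\oplus r}\cong\varinjlim_{c\text{ regular}}\Ext^i_\Lambda(cA,X), \]
and $\lambda_c$ identifies $A$ with $cA$. This has two consequences.
\begin{enumerate}
\item[(T1)] The kernel of the natural map $\Ext^i_\Lambda(A,X)\to\Ext^i_\Lambda(\tP,X)^{\oplus r}$ consists of the torsion elements.
\item[(T2)] If $\Ext^i_\Lambda(A,X)$ is torsion, then $\Ext^i_\Lambda(\tP,X)=0$.
\end{enumerate}

Our aim is to construct torsion classes $e_j\in\Ext^j_\Lambda(A,M_j)$ which no single regular element annihilates. We need two lemmas. The first uses Auslander's transpose.

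\begin{Lem}\label{Lem:Tor}
Assume that $\pd\tP=\infty$. For every $j\geq1$, there are a left $\Lambda$-module $L$ and a homomorphism $\Tor^\Lambda_j(A,L)\to A$ of left $A$-modules whose image contains a regular element.
\end{Lem}

\begin{proof}
Take a resolution $(F,\partial)$ of $A$ by finitely generated free $\Lambda$-modules, and write $(-)^*$ for the $\Lambda$-dual. Let $\pi\colon F_j^*\to L=\Cok(\partial_j^*\colon F_{j-1}^*\to F_j^*)$ be the projection. Under $F\otimes_\Lambda L=\Hom_{\Lambda^{\mathrm{op}}}(F^*,L)$, it defines a class $[\pi]$ in $N=\Tor^\Lambda_j(A,L)$.

Suppose that $c[\pi]=0$ for a regular element $c$, and lift $\lambda_c$ to a chain map $\gamma\colon F\to F$. Then $\pi\gamma_j^*$ factors through $\partial_{j+1}^*$. As $F_{j+1}^*$ is free, $\pi\gamma_j^*=\pi u^*\partial_{j+1}^*$ for some $u\colon F_j\to F_{j+1}$. As $F_j^*$ is free, $\gamma_j^*-u^*\partial_{j+1}^*=\partial_j^*w^*$ for some $w\colon F_{j-1}\to F_j$. Hence $\gamma_j=\partial_{j+1}u+w\partial_j$, and $c$ annihilates $\Ext^j_\Lambda(A,M)$ for every module $M$. By (T2), this contradicts $\pd\tP=\infty$.

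Thus $Q\otimes_AN\neq0$. After replacing $L$ by $L^{\oplus r}$, there is a surjection $Q\otimes_AN\to Q$ of left $Q$-modules. Resolving $L$ by finitely generated free left modules, we see that $N$ is a finitely generated left $A$-module. So right multiplication by a common denominator carries the image of $N$ in $Q$ into $A$. The image of the resulting map $N\to A$ is a left ideal $J$ with $QJ=Q$, and it therefore contains a regular element.
\end{proof}

The second lemma provides a substitute for a valuation. Its proof is a variant of the Krull filtration in \cite{Gabriel}.

\begin{Lem}\label{Lem:valuation}
Let $s\in A$ be a regular element which is not a unit. There is a function $v$ from the regular elements of $A$ to $\mbZ_{\geq0}$ such that
\[ v(a)\leq v(ab)\leq v(a)+v(b)\qquad\text{and}\qquad v(s^n)\geq n \]
for all regular elements $a,b$ and all $n\geq1$.
\end{Lem}

\begin{proof}
Let $\mcM$ be the category of finitely generated left $A$-modules. Since $A/As\neq0$, Zorn's lemma gives a Serre subcategory $\mcN$ which is maximal among those not containing $A/As$. The category $\mcM/\mcN$ is nonzero and its objects are noetherian, so it has a simple object. Hence the modules having finite length in $\mcM/\mcN$ form a Serre subcategory strictly larger than $\mcN$. It follows that $A/As$ has finite nonzero length in $\mcM/\mcN$.

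For $M\in\mcM$, let $\rho(M)$ be the length of the largest finite length subobject of $M$ in $\mcM/\mcN$. An exact sequence $0\to M'\to M\to M''\to0$ gives $\rho(M')\leq\rho(M)\leq\rho(M')+\rho(M'')$. Put $v(a)=\rho(A/Aa)$. The exact sequence
\[ 0\to A/Aa\xrightarrow{\ \cdot b\ }A/Aab\to A/Ab\to0 \]
proves the first assertion. It also shows that $A/As^n$ has finite length $nv(s)\geq n$ in $\mcM/\mcN$.
\end{proof}

\begin{Prop}\label{Prop:classes}
Assume that $\pd\tP=\infty$, and let $s\in A$ be a regular element which is not a unit. Then there are modules $M_j$ and elements $e_j\in\Ext^j_\Lambda(A,M_j)$ for $j\geq1$ such that each $e_j$ is annihilated by a power of $s$, but $(e_j)_j\in\prod_j\Ext^j_\Lambda(A,M_j)$ is not torsion.
\end{Prop}

\begin{proof}
By Lemma \ref{Lem:Tor}, we have left modules $L_j$ and homomorphisms $f_j\colon N_j=\Tor^\Lambda_j(A,L_j)\to A$ whose images contain regular elements $d_j$. Take $v$ as in Lemma \ref{Lem:valuation} and put $n_j=j+v(d_j)$. Embed the abelian group $N_j/s^{n_j}N_j$ into a divisible group $D_j$, and put $M_j=\Hom_\mbZ(L_j,D_j)$. Adjunction gives an isomorphism of right $A$-modules
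\[ \Ext^j_\Lambda(A,M_j)\cong\Hom_\mbZ(N_j,D_j). \]
Let $e_j$ correspond to $N_j\to N_j/s^{n_j}N_j\subset D_j$. Then $e_ja=0$ if and only if $aN_j\subset s^{n_j}N_j$. In particular, $e_js^{n_j}=0$.

Suppose that a regular element $c$ annihilates every $e_j$. Applying $f_j$ to the inclusion $cN_j\subset s^{n_j}N_j$, we get $cd_j=s^{n_j}a_j$ with $a_j\in A$. The element $a_j$ is regular since it is invertible in $Q$. Therefore
\[ j+v(d_j)\leq v(s^{n_j})\leq v(s^{n_j}a_j)=v(cd_j)\leq v(c)+v(d_j). \]
This gives $j\leq v(c)$ for all $j$, which is impossible.
\end{proof}

\begin{Thm}\label{Thm:dichotomy}
The atom $\tP$ is convergent if and only if $\Lambda/P$ is artinian or $\pd\tP<\infty$.
\end{Thm}

\begin{proof}
If $A$ is artinian, then $\tP$ is represented by a simple module. Hence the ``if'' part follows from Proposition \ref{Prop:finitepd} and Theorem \ref{Thm:products} (1).

Assume that $A$ is not artinian and $\pd\tP=\infty$. Since $A\neq Q$, some regular element is not a unit. Take $M_j$ and $e_j$ as in Proposition \ref{Prop:classes} and put $X=\bigoplus_{j\geq1}M_j[j]$. By \eqref{eq:prod}, $e=(e_j)_j$ is an element of $\Ext^0_\Lambda(A,X)$. By (T1), its image in $\Ext^0_\Lambda(\tP,X)^{\oplus r}$ is nonzero and maps to zero in each $\Ext^j_\Lambda(\tP,M_j)^{\oplus r}$. So \eqref{eq:criterion} is not injective.
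\end{proof}

Now let $\mcC$ be a right Ore set in $\Lambda$. The localization $(-)_\mcC$ identifies $\Mod\Lambda_\mcC$ with the quotient of $\Mod\Lambda$ by the $\mcC$-torsion modules, and its right adjoint is the restriction of scalars. If $\mcC$ is disjoint from $P$, then its elements are regular in $A$ (see \cite[Chapter 10]{GW}). In that case $E(\tP)$ is $\mcC$-torsionfree, and section 4 gives an atom $\tP_\mcC$ in $\Mod\Lambda_\mcC$.

\begin{Thm}\label{Thm:local}
Assume that $\mcC$ is disjoint from $P$ and that $A_\mcC$ is a direct sum of copies of a simple $\Lambda_\mcC$-module $S$. Then the equation
\begin{equation}\label{eq:local}
\mu_i(\tP,X)=\dim_{\End(S)}\Ext^i_{\Lambda_\mcC}(S,X_\mcC)\qquad(i\in\mbZ)
\end{equation}
holds for all complexes if and only if it holds for all modules and either $\Lambda/P$ is artinian or $\pd_{\Lambda_\mcC}S<\infty$.
\end{Thm}

\begin{proof}
The atom $\tP_\mcC$ is represented by $S$. So it is convergent by Theorem \ref{Thm:products} (1), and the right-hand side of \eqref{eq:local} is $\mu_i(\tP_\mcC,X_\mcC)$. We may assume that \eqref{eq:local} holds for modules. Then $\Ext^*_\Lambda(\tP,-)$ vanishes on $\mcC$-torsion modules. Moreover $\pd\tP=\pd_{\Lambda_\mcC}S$, since every $\Lambda_\mcC$-module is a localization. By Proposition \ref{Prop:quotient}, \eqref{eq:local} holds for all complexes if and only if $\tP$ is convergent. Now apply Theorem \ref{Thm:dichotomy}.
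\end{proof}

We call $\mcC$ \emph{stable} if the category of $\mcC$-torsion modules is stable. It is well known that a central $\mcC$ is stable. Indeed, let $M$ be $\mcC$-torsion and $N\subset E(M)$ a cyclic submodule. Some $c\in\mcC$ annihilates $N\cap M$. For large $n$, the kernel and the image of $c^n$ on $N$ intersect trivially. Hence $Nc^n\cap M=0$, and $Nc^n=0$.

\begin{Cor}\label{Cor:algebra}
Assume that $\Lambda$ is finitely generated as a module over a central noetherian subring $R$. Put $\mfp=P\cap R$, and let $S(P)$ be the simple $\Lambda_\mfp$-module annihilated by $P$. The following conditions are equivalent.
\begin{enumerate}
\item $\mu_i(\tP,X)=\dim_{k(\tP)}\Ext^i_{\Lambda_\mfp}(S(P),X_\mfp)$ for all complexes $X$ and all $i$.
\item $\RHom_\Lambda(\tP,-)\cong\RHom_{\Lambda_\mfp}(S(P),(-)_\mfp)$ on $\D(\Mod\Lambda)$.
\item $P$ is a maximal ideal or $\pd_{\Lambda_\mfp}S(P)<\infty$.
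\end{enumerate}
If $\Lambda=R$, then (3) means that $\mfp$ is maximal or $R_\mfp$ is regular.
\end{Cor}

\begin{proof}
The ring $A_\mfp$ is prime and finite-dimensional over $k(\mfp)$, so it is simple artinian. A simple ring which is finite over its center is artinian, so $A$ is artinian if and only if $P$ is maximal. The set $R\setminus\mfp$ is stable, and \eqref{eq:local} holds for modules by Remark \ref{rem:stable}. The equivalences follow from Theorem \ref{Thm:local} and Proposition \ref{Prop:quotient}. The last sentence is the Auslander--Buchsbaum--Serre theorem.
\end{proof}

The same construction applies to localizations in which $P$ does not become maximal.

\begin{Thm}\label{Thm:Ore}
Let $\mcC$ be a stable right Ore set disjoint from $P$. Then $\mu_i(\tP,X)=\mu_i(\tP_\mcC,X_\mcC)$ for all complexes $X$ and all $i$ if and only if
\begin{equation}\label{eq:star}
\text{every element of $\mcC$ is a unit modulo $P$, or $\pd\tP<\infty$.}
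\end{equation}
\end{Thm}

\begin{proof}
If $\pd\tP<\infty$, use Proposition \ref{Prop:finitepd}, Remark \ref{rem:stable}, and Proposition \ref{Prop:quotient}. Suppose next that $\mcC$ maps to units of $A$. Then $\Hom_\Lambda(A,M)=0$ for every $\mcC$-torsion module $M$, and by stability $\Ext^*_\Lambda(A,M)=0$. Let $Y$ be a complex with $\mcC$-torsion cohomology. As in the proof of Proposition \ref{Prop:quotient}, $\Ext^*_\Lambda(A,Y_n)=0$ for all $n$. The exact sequence of complexes
\[ 0\to Y\to\prod_nY_n\xrightarrow{1-\mathrm{shift}}\prod_nY_n\to0 \]
gives $\Ext^*_\Lambda(A,Y)=0$. By (T2), condition (b) of Proposition \ref{Prop:quotient} holds.

Conversely, suppose that $\pd\tP=\infty$ and that the image $s\in A$ of some element of $\mcC$ is not a unit. Apply Proposition \ref{Prop:classes} to $s$, and form $X$ and $e$ as in the proof of Theorem \ref{Thm:dichotomy}. The map $\lambda_s$ is injective, and its cokernel is $\mcC$-torsion by the Ore condition. Hence $s$ acts bijectively on
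\[ \Ext^j_\Lambda(A,(M_j)_\mcC)=\Ext^j_{\Lambda_\mcC}(A_\mcC,(M_j)_\mcC), \]
and $e_j$ maps to zero in this group. By \eqref{eq:prod}, $e$ maps to zero in $\Ext^0_\Lambda(A,X_\mcC)$. Since $e$ is not torsion, (T1) shows that $\eta^0_X$ is not injective. So condition (c) of Proposition \ref{Prop:quotient} fails.
\end{proof}

Every atom in $\Mod\Lambda$ has the form $\tP$ if $\Lambda$ is right fully bounded \cite[Chapter 9]{GW}. This includes noetherian algebras and noetherian rings with a polynomial identity.

\begin{Cor}\label{Cor:Kinj}
Assume that every atom in $\Mod\Lambda$ has the form $\tP$, and let $\mcC$ be a stable right Ore set. Then $I_\mcC$ is K-injective over $\Lambda_\mcC$ for every K-injective complex $I$ of injective $\Lambda$-modules if and only if every prime ideal $P$ disjoint from $\mcC$ satisfies \eqref{eq:star}.
\end{Cor}

\begin{proof}
The atoms in $\Mod\Lambda_\mcC$ come from the $\mcC$-torsionfree indecomposable injective $\Lambda$-modules, so they are the atoms $\tP_\mcC$ with $P\cap\mcC=\emptyset$. By stability, each $I^n$ is the direct sum of its $\mcC$-torsion part and the injective $\Lambda_\mcC$-module $I^n_\mcC$. Hence $\Hom_\Lambda(\tP,I)=\Hom_{\Lambda_\mcC}(\tP_\mcC,I_\mcC)$ for these $P$.

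Let $C$ be the cone of $I_\mcC\to\inj(I_\mcC)$. The complex $I_\mcC$ is K-injective if and only if $C$ is contractible, that is, the minimal part of $C$ is zero. Every nonzero $\Lambda_\mcC$-module has a uniform submodule, and $\Hom_{\Lambda_\mcC}(\tP_\mcC,-)$ annihilates the differentials of a minimal complex. So $C$ is contractible if and only if all the complexes $\Hom_{\Lambda_\mcC}(\tP_\mcC,C)$ are acyclic. This says that the maps $\eta^i_I$ are bijective for all $i$ and all these $P$. Now use Proposition \ref{Prop:quotient} and Theorem \ref{Thm:Ore}.
\end{proof}

For a commutative ring, the condition in Corollary \ref{Cor:Kinj} says that the primes $\mfp$ which are disjoint from $\mcC$ and have a nonregular local ring form a specialization-closed subset of the spectrum.

\section{Convergent atoms of infinite projective dimension}\label{sec:examples}

We give two examples of convergent atoms which have infinite projective dimension and no simple representative. Both rest on the following observation.

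\begin{Lem}\label{Lem:example}
Let $H$ be a uniform module over a ring $\Lambda$, representing an atom $\alpha$. Assume that $\pd H=\infty$, and that for some integer $d$ we have $\pd H/U\leq d$ for all $U$ in a cofinal subset of $\mcF_H$. Then $\alpha$ is convergent and $\pd\alpha=\infty$.
\end{Lem}

\begin{proof}
By \eqref{eq:colim}, $\Ext^j_\Lambda(\alpha,-)\cong\Ext^j_\Lambda(H,-)$ on modules for all $j>d$. Apply Theorem \ref{Thm:products} (1).
\end{proof}

\begin{ex}
Theorem \ref{Thm:dichotomy} fails for right noetherian rings. Let $B=\mbQ[\varepsilon]/(\varepsilon^2)$, regard $\mbQ$ as $B/(\varepsilon)$, and put
\[ \Lambda=\begin{bmatrix}\mbZ&\mbQ\\0&B\end{bmatrix},\qquad P=\begin{bmatrix}0&\mbQ\\0&B\end{bmatrix}. \]
Then $\Lambda$ is right noetherian and $H=\Lambda/P\cong\mbZ$ is not artinian. Let $e_1,e_2$ be the diagonal idempotents. For $n\geq1$, the module $H/nH\cong e_1\Lambda/ne_1\Lambda$ has projective dimension at most $1$. The kernel $S$ of $e_1\Lambda\to H$ fits into a nonsplit exact sequence $0\to S\to e_2\Lambda\to S\to0$, so $\pd H=\infty$. By Lemma \ref{Lem:example}, $\tP$ is convergent and $\pd\tP=\infty$.
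\end{ex}

The next example is an integral form of a primitive quotient of $U(\mathfrak{sl}_2)$ of infinite global dimension (see \cite{Stafford}). The module is an integral form of a module of the kind studied by Nilsson \cite{Nilsson}.

\begin{Thm}\label{Thm:counter}
There are a left and right noetherian domain $\Lambda$ and a convergent atom in $\Mod\Lambda$ which has infinite projective dimension and is not represented by a simple module.
\end{Thm}

\begin{proof}
Put $D=\mbZ_{(2)}[h]$, $b=2h+1$, and $b'=2h-1$. Let $\Gamma$ be the ring generated over $D$ by $x$ and $y$ subject to
\[ xf(h)=f(h-1)x,\quad yf(h)=f(h+1)y\quad(f\in D),\qquad yx=b^2,\quad xy=b'^2. \]
This is a generalized Weyl algebra. By \cite{Bavula}, it is a left and right noetherian domain, and it is $\mbZ$-graded with $\Gamma_n=Dx^n$ and $\Gamma_{-n}=Dy^n$ for $n\geq0$. We work with left $\Gamma$-modules and take $\Lambda=\Gamma^{\mathrm{op}}$. Make $H=D$ a left $\Gamma$-module by letting $D$ act by multiplication and setting
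\[ x\cdot f=b'f(h-1),\qquad y\cdot f=bf(h+1). \]

We first show that every nonzero submodule $U$ contains some $2^nH$. The ideal $\mbQ U$ of $\mbQ[h]$ is generated by a polynomial $f$ which divides both $b'f(h-1)$ and $bf(h+1)$. Suppose that $f$ has a complex root $z$, and let $z_0$ and $z_1$ be the first and the last root of $f$ in $z+\mbZ$. Then $b'(z_0)=0$ and $b(z_1)=0$, so $z_0=1/2$ and $z_1=-1/2$. This is absurd. Hence $U$ contains a nonzero constant, and the claim follows. In particular, $H$ is uniform. It has no simple submodule because $\bigcap_n2^nH=0$.

The ring $\Gamma/2\Gamma$ is a skew Laurent extension of $\mathbb{F}_2[h]$, so its global dimension is at most $2$. As $2$ is central and regular, every $\Gamma/2\Gamma$-module has projective dimension at most $3$ over $\Gamma$. Hence $\pd H/2^nH\leq3$ for all $n$.

By Lemma \ref{Lem:example}, it remains to show that $\pd H=\infty$. Consider the matrices
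\[ \varphi=\begin{bmatrix}b&y\\x&b'\end{bmatrix},\qquad\psi=\begin{bmatrix}b&-y\\-x&b'\end{bmatrix}. \]
They are conjugate under $\mathrm{diag}(1,-1)$. Since $xb=b'x$ and $yb'=by$, we have $\varphi\psi=\psi\varphi=0$. For a left module $M$, let $C(M)$ be the $2$-periodic complex of abelian groups with terms $M^{\oplus2}$ and differentials $\varphi$ and $\psi$.

The complex $C(\Gamma)$ is acyclic. By conjugacy and the grading, it suffices to show that every $(f,g)\in\Gamma_n\oplus\Gamma_{n+1}$ annihilated by $\varphi$ lies in the image of $\psi$. If $n\geq0$, then $g=xg_0$ for some $g_0$, and $x(f+bg_0)=0$. So $(f,g)=\psi(-g_0,0)$. If $n<0$, then $f=yf_0$ for some $f_0$, and $y(b'f_0+g)=0$. So $(f,g)=\psi(0,-f_0)$.

The functor $C$ is exact and preserves direct sums. Hence $C(M)$ is acyclic whenever $\pd M<\infty$. However, $(1,-1)\in H^{\oplus2}$ is annihilated by $\varphi$, while every element of $\psi(H^{\oplus2})$ has its first coordinate in $bD\neq D$. Therefore $\pd H=\infty$.
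\end{proof}

\section{Application to E-stable subcategories}\label{sec:application}

In this section, $R$ is a commutative noetherian ring, and we identify atoms with prime ideals. We call $\mfp$ \emph{singular} if $R_\mfp$ is not regular. For a complex $X$, put
\begin{align*}
\supp X&=\{\mfp\mid k(\mfp)\otimes^{\mathbf{L}}_RX\neq0\},\\
\asupp X&=\{\mfp\mid\mu_i(\mfp,X)\neq0\text{ for some }i\}.
\end{align*}
By Theorem \ref{Thm:global}, (T1), and (T2), $\mfp\in\asupp X$ if and only if $\Ext^*_R(R/\mfp,X)_\mfp\neq0$. By \cite[Proposition 2.1 and its proof]{CI}, we have $\supp X\subset\asupp X$, and $\mfp\in\supp X$ if and only if $\RHom_{R_\mfp}(k(\mfp),X_\mfp)\neq0$. We also use Neeman's theorem \cite{Neeman92}: a complex with empty support is acyclic, and the localizing subcategories of $\D(\Mod R)$ are the subcategories $\mcL_\Phi=\{X\mid\supp X\subset\Phi\}$ for arbitrary subsets $\Phi\subset\Spec R$.

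\begin{Thm}\label{Thm:support}\leavevmode
\begin{enumerate}
\item Every $\mfp\in\asupp X\setminus\supp X$ is singular and is contained in a member of $\supp X$.
\item Let $\Phi\subset\Psi\subset\Spec R$, with $\Psi\setminus\Phi$ finite. Assume that every member of $\Psi\setminus\Phi$ is singular and is contained in a member of $\Phi$. Then there is a complex $X$ with $\supp X=\Phi$ and $\asupp X=\Psi$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) The prime $\mfp$ is singular by Corollary \ref{Cor:algebra}. Suppose that no member of $\supp X$ contains $\mfp$, and let $C$ be the Koszul complex on generators of $\mfp$. Then $C\otimes_RX$ has empty support and is acyclic. By the self-duality of $C$, we get $\RHom_R(C,X)=0$, and so $\RHom_R(C\otimes_RR/\mfp,X)=0$. As $R/\mfp$ is a direct summand of $C\otimes_RR/\mfp$, this contradicts $\mfp\in\asupp X$.

(2) The module $\bigoplus_{\mfq\in\Phi}E(R/\mfq)$ has both supports equal to $\Phi$, and both supports take finite direct sums to unions. So it suffices to find, for a singular prime $\mfp$ and a prime $\mfq\supsetneq\mfp$, a complex $X$ with $\supp X=\{\mfq\}$ and $\asupp X=\{\mfp,\mfq\}$.

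Put $K=k(\mfp)$. Choose a discrete valuation ring $V$ with fraction field $K$ which dominates $(R/\mfp)_\mfq$ \cite[Tag 00PH]{Stacks}, and put
\[ X=\bigoplus_{j\geq0}(K/V)[j]. \]
The module $K/V$ is a nonzero $R_\mfq$-module, and each of its elements is annihilated by a power of $\mfq$. Hence $\supp X=\{\mfq\}$, and $\mfq\in\asupp X$.

Let $\mfr$ be a prime different from $\mfp$ and $\mfq$. Then $W=\Ext^*_R(R/\mfr,X)$ is a $V$-module annihilated by $\mfr V$. If $\mfr\not\subset\mfq$, then $\mfr V=V$ and $W=0$. If $\mfr\subsetneq\mfp$, then $W$ is annihilated by an element of $\mfp\setminus\mfr$. In the remaining case, $\mfr\subsetneq\mfq$ and $\mfr V\neq0$, so $W$ is annihilated by a power of any element of $\mfq\setminus\mfr$. In all cases $W_\mfr=0$, and $\mfr\notin\asupp X$.

Finally, since $K/V$ is injective over $V$, we have
\[ \Ext^j_R(R/\mfp,K/V)\cong\Hom_V(\Tor^R_j(R/\mfp,V),K/V). \]
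The $V$-module $\Tor^R_j(R/\mfp,V)$ is finitely generated of rank $\dim_K\Tor^{R_\mfp}_j(K,K)$. This rank is positive for all $j\geq0$ because $\mfp$ is singular. So each $\Ext^j_R(R/\mfp,K/V)$ contains a copy of $K/V$. By \eqref{eq:prod}, $\Ext^0_R(R/\mfp,X)$ contains $\prod_{j\geq0}K/V$, which is not a torsion $V$-module. Hence $\mfp\in\asupp X$.
\end{proof}

We say that a localizing subcategory $\mcL$ of $\D(\Mod R)$ is \emph{E-stable} if a complex $X$ belongs to $\mcL$ exactly when all the modules $E^i(X)$ do.

\begin{Cor}\label{Cor:Estable}
The subcategory $\mcL_\Phi$ is E-stable if and only if $\Phi$ contains every singular prime which is contained in a member of $\Phi$. In particular, all localizing subcategories are E-stable if and only if $R_\mfp$ is regular for every nonmaximal prime $\mfp$.
\end{Cor}

\begin{proof}
All the modules $E^i(X)$ belong to $\mcL_\Phi$ if and only if $\asupp X\subset\Phi$. Since $\supp X\subset\asupp X$, E-stability means that $\supp X\subset\Phi$ implies $\asupp X\subset\Phi$. The condition is sufficient by Theorem \ref{Thm:support} (1) and necessary by Theorem \ref{Thm:support} (2). For the last assertion, consider the sets $\Phi$ with one element.
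\end{proof}

\begin{rem}
We leave two points open. We do not know whether the countability assumption in Theorem \ref{Thm:products} (2) can be removed for general atoms; Theorem \ref{Thm:dichotomy} shows that it can for the atoms $\tP$ of a left and right noetherian ring. Also, Theorem \ref{Thm:support} describes all pairs $(\supp X,\asupp X)$ when $R$ has finitely many nonmaximal singular primes, but we have not determined which infinite sets occur as $\asupp X\setminus\supp X$.
\end{rem}

\end{document}
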